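\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
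\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\he}{\widehat{e}}
\newcommand{\sCDGA}{\mathsf{CDGA}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[One exponential map for all coefficients]
{Nonabelian cohomology jump loci:\\ one exponential map for all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a space and a commutative differential graded algebra are finite up to degree $q$ and have the same $q$-minimal model. Dimca and Papadima proved that, for each representation of a linear algebraic group, their cohomology jump loci have isomorphic analytic germs at the origins. For an abelian group, the exponential map serves all representations at once. For an arbitrary group, we construct a single $C^\infty$ isomorphism that identifies the jump schemes for all representations of all algebraic subgroups, and that restricts to the exponential map on abelian subgroups. We then show that $C^\infty$ cannot be replaced by analytic. A formal finite complex of dimension $5$ gives a counterexample for $\GL_N$, $N\ge 3$, and for every simple group of rank at least $3$.
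\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}
\label{sec:intro}

Near the trivial local system, the twisted Betti numbers of a space can be read from an algebraic model. In rank one, the passage from the model to the space is made by the exponential map. In higher rank it is made by a map obtained from an approximation theorem, which must be chosen anew when the coefficients change. We ask whether one map can serve all coefficients. The answer is yes in the smooth category, and no in the analytic category.

\subsection{Jump schemes}
\label{ss:jump}

The ground field is $\K=\RR$ or $\C$, and $1\le q\le\infty$. A space is {\em $q$-finite} if it has the homotopy type of a connected CW complex with finitely many cells in each dimension $i\le q$. A commutative differential graded algebra ($\sCDGA$) $\A$ is {\em $q$-finite} if $\A^0=\K$ and $\dim\A^i<\infty$ for each $i\le q$. Thus for $q=\infty$ we require only finite type. A cochain map is a {\em $q$-equivalence} if it is bijective on $H^{\le q}$ and injective on $H^{q+1}$. We write $\simeq_q$ for the equivalence relation on $\sCDGA$'s generated by $q$-equivalences, and $\Omega(X)$ for Sullivan's algebra of piecewise smooth $\K$-valued forms on $X$.

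Let $X$ be a $q$-finite space with fundamental group $G$, let $\A$ be a $q$-finite $\sCDGA$, and let $\BB$ be a linear algebraic group with Lie algebra $\bb$. We compare the affine schemes
\[
\cH(G,\BB)=\Hom(G,\BB),\qquad
\F(\A,\bb)=\{\omega\in\A^1\otimes\bb \mid d\omega+\tfrac12[\omega,\omega]=0\},
\]
near their base points $1$ and $0$. A rational representation $\iota\colon\BB\to\GL(V)$, with differential $\theta$, defines for $i\le q$ and $r\ge0$ the characteristic and resonance loci
\begin{align*}
\V^i_r(X,\iota)&=\{\rho\in\cH(G,\BB)\mid \dim H^i(X,{}_{\iota\rho}V)\ge r\},\\
\R^i_r(\A,\theta)&=\{\omega\in\F(\A,\bb)\mid \dim H^i(\A\otimes V,d_\omega)\ge r\},
\end{align*}
where $d_\omega=d+\theta(\omega)$. They carry the determinantal scheme structures recalled in \S\ref{ss:ideals}. If $\iota$ is a representation of an algebraic subgroup of $\BB$, we still regard its loci as closed subschemes of $\cH(G,\BB)$ and $\F(\A,\bb)$.

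\subsection{The comparison theorem}
\label{ss:earlier}

Assume that $\Omega(X)\simeq_q\A$. Building on \cite{GM} and \cite{DPS}, Dimca and Papadima attach to this equivalence an isomorphism $\he$ from the formal germ of $\F(\A,\bb)$ at $0$ to that of $\cH(G,\BB)$ at $1$. It is natural in $\BB$; see \S\ref{ss:formal}. Their main result \cite[Theorem B]{DP} has two parts. First, for each $\iota$ there is an isomorphism of reduced analytic germs $\F(\A,\bb)_{(0)}\cong\cH(G,\BB)_{(1)}$ that matches the loci of $\iota$ in degrees $i\le q$. It comes from $\he$ by Artin approximation, and it depends on $\iota$. Second, if $\BB$ is abelian, then $\he$ converges to the exponential map, which therefore works for every $\iota$.

Budur and Wang \cite{BW} extended the formal comparison to nonreduced structures and to other base points. Papadima and Suciu \cite{PS} took up the problem of carrying the naturality of the abelian case over to nonabelian groups. They obtained it with respect to suitable finite families of maps of spaces, for a fixed $\iota$. In both papers the general passage from formal to analytic germs rests on Artin's theorem, which accommodates finitely many loci at a time.

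\subsection{Smooth results}
\label{ss:smooth}

Let $Z$ and $Z'$ be pointed affine schemes, embedded in the same space $\K^n$ with base points at the origin. Let $\E$ be the ring of germs at $0$ of $C^\infty$ functions $\K^n\to\K$. By a {\em $C^\infty$ isomorphism} between their germs we mean a germ of diffeomorphism $e$ of $(\K^n,0)$ such that $e^*(I(Z')\E)=I(Z)\E$. We say that $e$ {\em identifies} two closed subschemes if the same equality holds for their ideals. It then maps the set of $\K$-points of the first onto that of the second, near the origin.

A set of representations of $\BB$ is {\em bounded} if their dimensions are bounded and their matrix coefficients span a finite-dimensional subspace of $\K[\BB]$.

\begin{thm}
\label{thm:main}
Let $X$ and $\A$ be $q$-finite, with $\Omega(X)\simeq_q\A$, and set $G=\pi_1(X)$. For every linear algebraic group $\BB$ there is a $C^\infty$ isomorphism
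\[
e\colon \F(\A,\bb)_{(0)}\longrightarrow\cH(G,\BB)_{(1)},
\]
whose Taylor series induces $\he$, with the following properties.
\begin{enumerate}
\item\label{m1} For every algebraic subgroup $\BB'\subseteq\BB$, every rational representation $\iota$ of $\BB'$, and all $i\le q$ and $r\ge0$, the map $e$ identifies the scheme $\R^i_r(\A,\theta)$ with the scheme $\V^i_r(X,\iota)$.
\item\label{m2} For every abelian algebraic subgroup $\BB'\subseteq\BB$, the restriction of $e$ to $\F(\A,\bb')\cong\Hom(G,\bb')$ is given by composition with $\exp\colon\bb'\to\BB'$.
\end{enumerate}
Moreover, given a bounded set of representations of $\BB$ and an integer $q_0\le q$, there is an analytic isomorphism that satisfies \eqref{m2}, and satisfies \eqref{m1} for these representations and all $i\le q_0$.
\end{thm}

This contains both parts of \cite[Theorem B]{DP}. The neighbourhood on which two given loci correspond has to depend on $\iota$, even in the abelian case: consider $X=S^1$ and the characters $t\mapsto t^n$ of $\C^\times$.

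The same proof compares two spaces directly. No finite algebraic model is then needed.

\begin{thm}
\label{thm:spaces}
Let $X$ and $X'$ be $q$-finite spaces with $\Omega(X)\simeq_q\Omega(X')$. For every linear algebraic group $\BB$, there is a $C^\infty$ isomorphism $\cH(\pi_1(X),\BB)_{(1)}\to\cH(\pi_1(X'),\BB)_{(1)}$ that identifies $\V^i_r(X,\iota)$ with $\V^i_r(X',\iota)$, for all $i\le q$, all $r\ge0$, and all rational representations $\iota$ of all algebraic subgroups of $\BB$.
\end{thm}

\subsection{Analytic obstructions}
\label{ss:obstr}

One would like the map $e$ of Theorem \ref{thm:main} to be analytic, as it is for abelian groups. This fails, even for a formal space with its cohomology ring as a model, and even if subgroups and scheme structures are ignored. Recall that a $\sCDGA$ has {\em positive weights} if it has a second grading, compatible with the product, preserved by the differential, and positive on the elements of degree $1$.

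\begin{thm}
\label{thm:div}
There is a formal finite CW complex $X$ of dimension $5$, with fundamental group $G=F_2\times F_5\times\Z$, that has the following property over $\K=\C$. Let $\BB$ be $\GL_N$ with $N\ge3$, or a connected simple group of rank at least $3$. Let $\A'$ be $(H^\bullet(X,\C),d=0)$, or any other $4$-finite $\sCDGA$ with positive weights. Then no isomorphism of reduced analytic germs
\[
\F(\A',\bb)_{(0)}\longrightarrow\cH(G,\BB)_{(1)}
\]
maps $\R^4_r(\A',\theta)_{(0)}$ onto $\V^4_r(X,\iota)_{(1)}$ for all $r$ and all rational representations $\iota$ of $\BB$.
\end{thm}

\begin{corollary}
\label{cor:div}
For this space $X$, and $\A=(H^\bullet(X,\C),d=0)$, the following hold.
\begin{enumerate}
\item\label{c1} For $\BB$ as in Theorem \ref{thm:div}, the formal isomorphism $\he$ diverges for every choice of the equivalence between $\Omega(X)$ and $\A$.
\item\label{c2} The analytic isomorphisms of \cite[Theorem B]{DP} for the standard representations of the groups $\GL_n$ cannot be chosen compatibly with all homomorphisms $\GL_m\to\GL_n$.
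\item\label{c3} There is a formal finite complex $X'$, with the same fundamental group and the same complex cohomology ring as $X$, for which the map of Theorem \ref{thm:spaces} cannot be chosen analytic when $q\ge4$ and $\BB$ is as in Theorem \ref{thm:div}.
\end{enumerate}
\end{corollary}

So the minimal model determines the smooth type of the whole system of jump loci, but not its analytic type. On quasi-compact K\"ahler manifolds, convergent universal families of flat connections have recently been constructed by Cao, Deng, Hacon and P\u{a}un \cite{CDHP}. Part \eqref{c1} shows that formality alone does not force the formal comparison map to converge. We do not know whether the conclusion of Theorem \ref{thm:div} can hold for $\GL_2$, for simple groups of rank at most $2$, or for jump loci in degree $1$.

\section{An outline of the proofs}
\label{sec:outline}

Theorems \ref{thm:main} and \ref{thm:spaces} impose on $e$ a set of conditions that is in general uncountable. We arrange the subgroups and their representations in countably many algebraic families. In Section \ref{sec:artin} we check that $\he$ respects the jump schemes of representations defined over Artin rings, which lets us work in such families. The ingredients of this step come from \cite{DP} and \cite{BW}. Krull's intersection theorem then turns each family into finitely many polynomial equations. What remains is a countable system with a formal solution, and Section \ref{sec:approx} provides a smooth solution with the same Taylor series.

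The source of Theorem \ref{thm:div} is the divergence of the Euler--Maclaurin formula. A series $c(\lambda,\zeta)$ that solves a difference equation with step $\zeta$ restricts to a finite sum on each line $\lambda=n\zeta$, yet it may diverge. In Section \ref{sec:example} we encode such an equation in the attaching maps of a finite complex $X$. Its formal solution makes $X$ formal, and it appears in $\he$. In Section \ref{sec:proofs} we show that symmetric powers of a $3$-dimensional representation detect all the finite sums. Resonance varieties are cones, and an analytic map that made all the characteristic varieties into cones would force $c$ to converge.

Functional equations with divergent solutions are a classical source of counterexamples to Artin approximation with constraints; see the account of the examples of Gabrielov and Becker in \cite{Ro}. Attaching cells to prescribe jump loci is also a known device, used in rank one by Wang \cite{Wa}.

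\section{Jump ideals over Artin rings}
\label{sec:artin}

We recall the construction of $\he$, and put its compatibility with jump loci in a form suited to families. A {\em test algebra} is a finite-dimensional commutative local $\K$-algebra $A$, with maximal ideal $\m_A$. Its residue field may be larger than $\K$.

\subsection{Jump ideals}
\label{ss:ideals}

(cf. \cite[\S2]{BW}) Let $C$ be a nonnegatively graded cochain complex over a commutative ring. Assume that $C^j$ is free of finite rank for $j\le i$, and that $C^{i+1}$ is a sum or a product of copies of the ring. Put $J^i_0(C)=0$. For $r>0$, let $J^i_r(C)$ be the ideal generated by the minors of size $\rk C^i-r+1$ of the block matrix $d^{i-1}\oplus d^i$; minors of size $\le0$ generate the unit ideal. The matrix may have infinitely many rows. The scheme structures in \S\ref{ss:jump} are given by these ideals, for the cellular cochains with coefficients in the universal representation, and for the complex defined by the universal flat connection. Their formation commutes with specialization of the matrices.

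Now let $C$ be a nonnegatively graded complex of free modules, of arbitrary rank, over a test algebra $A$. This includes products, since $A^I=\K^I\otimes A$. Set $\overline C=C/\m_AC$. As $\m_A$ is nilpotent, a map of free modules that is injective modulo $\m_A$ is split injective with free cokernel. Lift a complement of the cocycles in $\overline C{}^j$ to a free summand $L^j\subseteq C^j$. Then $\bigoplus_j(L^j\oplus dL^j)$ is a contractible subcomplex, split in each degree, hence a direct summand of $C$. A complement $C_{\min}$ has differential zero modulo $\m_A$.

A summand $A\xrightarrow{1}A$ either adds zero rows or columns to $d^{i-1}\oplus d^i$, or adds an identity block of size one while raising $\rk C^i$ by one. So $J^i_r(C)=J^i_r(C_{\min})$ whenever the left side is defined. We use this equality as a definition when only the spaces $H^j(\overline C)$, $j\le i$, are finite-dimensional. The next lemma, a form of \cite[Proposition 2.7]{BW}, shows in particular that the choice of $C_{\min}$ does not matter.

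\begin{lemma}
\label{lem:ideals}
Let $C\to C'$ be a map of complexes of free $A$-modules such that $\overline C\to\overline{C'}$ is a $q$-equivalence, with $H^j(\overline C)$ finite-dimensional for each $j\le q$. Then $J^i_r(C)=J^i_r(C')$ for all $i\le q$ and $r\ge0$.
\end{lemma}

\begin{proof}
The induced map $C_{\min}\to C'_{\min}$ reduces to the map on cohomology. It is therefore bijective in degrees $\le q$ and split injective in degree $q+1$. In suitable bases, the two matrices $d^{i-1}\oplus d^i$ differ only by zero rows.
\end{proof}

\subsection{The formal isomorphism}
\label{ss:formal}

Let $Y$ be either a $q$-finite space or a $q$-finite $\sCDGA$. We write $\cH(Y,\BB)$ and $\V^i_r(Y,\iota)$ for the schemes of \S\ref{ss:jump} in both cases, and we put $\Omega(Y)=Y$ in the second case. For a finite-dimensional nilpotent Lie algebra $\fn$, let $Y(\fn)$ be $\Hom(\pi_1(Y),\exp\fn)$ or $\F(Y,\fn)$, respectively. The $A$-points of $\cH(Y,\BB)$ centred at the base point form the set $Y(\bb\otimes\m_A)$.

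Let $\M$ be a connected $\sCDGA$. A $q$-equivalence $\M\to\Omega(Y)$, followed by monodromy if $Y$ is a space, gives maps
\begin{equation}
\label{eq:bij}
\F(\M,\fn)\longrightarrow Y(\fn),\qquad \omega\mapsto\omega_Y,
\end{equation}
natural in $\fn$. We call the $q$-equivalence {\em adapted} if \eqref{eq:bij} is bijective whenever $\fn=E\otimes\m_A$, with $E$ a finite-dimensional Lie algebra and $A$ a test algebra. The residue field is irrelevant here, since $A$ may be replaced by $\K\oplus\m_A$. We use three known facts.
\begin{enumerate}
\item[(a)] If $Y$ is a $\sCDGA$, every $q$-equivalence $\M\to Y$ is adapted \cite[Theorem 3.9]{DP}.
\item[(b)] If $Y$ is a space, it has a $q$-minimal model map for which \eqref{eq:bij} is bijective for all $\fn$ \cite[Remark 6.12 and Proposition 6.16]{DP}. For abelian $\fn$, the monodromy of a flat connection is its cohomology class \cite[\S6.6]{DP}.
\item[(c)] Let $Y$ be a space, $U$ a finite-dimensional vector space, and $\omega\in\F(\Omega(Y),\gl(U))$. Integration over simplices gives a quasi-isomorphism from $(\Omega(Y)\otimes U,d_\omega)$ to the singular cochains with coefficients in the monodromy of $\omega$, natural in $(U,\omega)$ \cite{GT,S}. We need this only for unipotent connections, where it follows from the untwisted case by the five lemma.
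\end{enumerate}

If $\Omega(Y)\simeq_q\Omega(Y')$, the two objects have the same $q$-minimal model. By (a) and (b), there are adapted $q$-equivalences $\Omega(Y)\leftarrow\M\to\Omega(Y')$. For any such pair, the bijections $\omega_Y\mapsto\omega_{Y'}$ define an isomorphism $\he$ between the formal germs of $\cH(Y,\BB)$ and $\cH(Y',\BB)$. For $Y=\A$ and $Y'=X$, this is the isomorphism of \cite[Proposition 7.6]{DP}.

\subsection{Basic loci}
\label{ss:basic}

For $0\le\alpha\le\beta\le m$, let $P\subseteq\GL_m$ be the stabilizer of the flag $\K^\alpha\subseteq\K^\beta\subseteq\K^m$, and let $\pi$ be its representation on $\K^\beta/\K^\alpha$. We have closed subschemes
\begin{equation}
\label{eq:basic}
\V^i_r(Y,\pi)\subseteq\cH(Y,P)\subseteq\cH(Y,\GL_m).
\end{equation}
A {\em basic locus} is the inverse image of $\V^i_r(Y,\pi)$ under the map $\iota_*\colon\cH(Y,\BB)\to\cH(Y,\GL_m)$ induced by a homomorphism $\iota\colon\BB\to\GL_m$.

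\begin{lemma}
\label{lem:basic}
Let $\iota'$ be a representation of an algebraic subgroup $\BB'\subseteq\BB$. The scheme $\V^i_r(Y,\iota')$ is the intersection of two basic loci, defined by data that do not depend on $Y$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $\BB'$ is the stabilizer of a line in a representation of $\BB$, and $\bb'$ is the stabilizer of that line in $\bb$. Hence $\cH(Y,\BB')$ is a basic locus, with $\alpha=0$, $\beta=1$ and $r=0$.

The space of $\iota'$ embeds in a finite sum of copies of $\K[\BB']$, which is a quotient of a sum of copies of $\K[\BB]$. So it has the form $V_2/V_1$, where $V_1\subseteq V_2$ are $\BB'$-stable subspaces of a finite-dimensional representation of $\BB$. The basic locus given by this flag and by $(i,r)$ meets $\cH(Y,\BB')$ in $\V^i_r(Y,\iota')$.
\end{proof}

\begin{prop}
\label{prop:formal}
Let $A$ be a test algebra, $\iota\colon\BB_A\to\GL_{m,A}$ a homomorphism of group schemes over $A$, and $\rho\in Y(\bb\otimes\m_A)$. For $i\le q$, the $A$-point $\iota_*\rho$ lies in $\V^i_r(Y,\pi)$ if and only if $\iota_*\he(\rho)$ lies in $\V^i_r(Y',\pi)$.
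\end{prop}

\begin{proof}
Write $\rho=\omega_Y$. We express the first condition in terms of $\M$, $\omega$ and $\iota$ alone.

The differential of $\iota$ gives a Lie map $\theta\colon\bb\otimes\m_A\to\gl_m\otimes\m_A$, with $\iota\circ\exp=\exp\circ\,\theta$. By naturality, $\iota_*\rho=(\theta\omega)_Y$. Let $\fp$ be the Lie algebra of $P$. The map \eqref{eq:bij} is bijective for both $\fp\otimes\m_A$ and $\gl_m\otimes\m_A$. Hence $\iota_*\rho$ lies in $\cH(Y,P)$ exactly when $\theta\omega$ has values in $\fp\otimes\m_A$.

In that case, $\theta\omega$ induces a flat connection on $U=(\K^\beta/\K^\alpha)\otimes A$. Lemma \ref{lem:ideals} applies to the map of twisted complexes $\M\otimes U\to\Omega(Y)\otimes U$. If $Y$ is a space, it also applies to the integration map in (c), which is $A$-linear by naturality, and to the comparison between singular and cellular cochains. Therefore $\iota_*\rho$ lies in $\V^i_r(Y,\pi)$ exactly when $J^i_r(\M\otimes U)=0$.
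\end{proof}

\section{Smooth solutions of countably many equations}
\label{sec:approx}

Tougeron \cite{T} showed that a formal solution of a finite system of real analytic equations is the Taylor series of a smooth solution. We need this for countable systems, and we derive it by iterating the following result. Write $\bx=(x_1,\dots,x_n)$.

\begin{theorem}[P\l oski \cite{Pl}]
\label{thm:ploski}
Let $f(\bx,\varphi)$ be a finite tuple of convergent series, and let $\widehat\varphi(\bx)$ be a finite tuple of formal series without constant term, with $f(\bx,\widehat\varphi)=0$. There are finite tuples $\Phi(\bx,t)$ of convergent series and $\widehat t(\bx)$ of formal series, both without constant term, such that $f(\bx,\Phi(\bx,t))=0$ and $\widehat\varphi=\Phi(\bx,\widehat t\,)$.
\end{theorem}

\begin{prop}
\label{prop:smooth}
Let $\widehat\varphi_1,\widehat\varphi_2,\ldots$ be a sequence in $\K[[\bx]]$. There are germs $\varphi_k\in\E$, with Taylor series $\widehat\varphi_k$, such that every analytic relation $f(\bx,\widehat\varphi_1,\dots,\widehat\varphi_k)=0$ implies $f(\bx,\varphi_1,\dots,\varphi_k)=0$ in $\E$.
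\end{prop}

Here $f$ is analytic near $(0,\widehat\varphi_1(0),\dots,\widehat\varphi_k(0))$. For $\K=\C$, the Taylor series of $\varphi_k$ does not involve the conjugate variables.

\begin{proof}
We may assume that $\widehat\varphi_k(0)=0$. Let $\widehat t_0$ be the empty tuple. Given $\widehat t_{k-1}$, apply Theorem \ref{thm:ploski} to generators of the ideal of all analytic relations among $\bx$, $\widehat t_{k-1}$ and $\widehat\varphi_k$. This gives
\[
\widehat t_{k-1}=\Phi_k(\bx,\widehat t_k),\qquad \widehat\varphi_k=\Psi_k(\bx,\widehat t_k),
\]
where $\Phi_k$ and $\Psi_k$ converge on an open polydisc $U_k$ and satisfy those relations identically. It is enough to find smooth germs $t_k$, with Taylor series $\widehat t_k$, such that
\begin{equation}
\label{eq:tower}
t_{k-1}=\Phi_k(\bx,t_k)\quad\text{for all } k.
\end{equation}
Indeed, set $\varphi_k=\Psi_k(\bx,t_k)$. In a relation among $\bx,\widehat\varphi_1,\dots,\widehat\varphi_k$, express the first $k-1$ series through $\widehat t_{k-1}$. The result is one of the relations satisfied by $(\Phi_k,\Psi_k)$, so it holds for the smooth germs.

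Suppose that we have smooth maps $t_1,\dots,t_m$, defined on all of $\K^n$ and with the required Taylor series. Suppose also that we have closed balls $D_1\supseteq\dots\supseteq D_m$ about $0$ such that, on $D_k$, the point $(\bx,t_k(\bx))$ lies in $U_k$ and the $k$-th equation \eqref{eq:tower} holds. Borel's lemma provides this for $m=1$. It also provides a smooth map $t_{m+1}$ with Taylor series $\widehat t_{m+1}$. The germ
\[
\delta=\Phi_{m+1}(\bx,t_{m+1})-t_m
\]
is flat at $0$. Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. By flatness, $\chi(\bx/\varepsilon)\delta(\bx)$ and each of its derivatives tend uniformly to $0$ as $\varepsilon\to0$. Add this map to $t_m$, and redefine $t_{m-1},\dots,t_1$ on $D_m$, in this order, by \eqref{eq:tower}.

For small $\varepsilon$, the conditions involving $U_1,\dots,U_m$ persist, by compactness. The changes made to $t_1,\dots,t_m$ are smooth, flat at $0$, and supported in the ball of radius $\varepsilon$. They tend to $0$ with all derivatives as $\varepsilon\to0$. Choose $\varepsilon<2^{-m}$ so that each change has $C^m$ norm less than $2^{-m}$. The $(m+1)$-st equation now holds on a small ball $D_{m+1}$, and the induction continues.

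For each $k$, the successive versions of $t_k$ converge in the $C^\infty$ topology, and the limit has Taylor series $\widehat t_k$. The value at a given point changes only finitely many times. So the limits satisfy the $k$-th equation \eqref{eq:tower} on $D_k$.
\end{proof}

\section{A formal space and a divergent series}
\label{sec:example}

In this section $\K=\C$. We construct the space of Theorem \ref{thm:div}, prove that it is formal, and compute $\he$ for one choice of equivalence.

\subsection{The series}
\label{ss:series}

Put $\eta(\zeta)=(e^\zeta-1)/\zeta$, $h(\lambda)=1/(2-e^\lambda)$ and $\sigma(\lambda,\zeta)=(e^\zeta-1)h(\lambda)$. With $B_k$ the Bernoulli numbers, define
\[
c(\lambda,\zeta)=\sum_{i,j}c_{ij}\lambda^i\zeta^j
=\eta(\zeta)\int_0^\lambda\sum_{k\ge0}\frac{B_k}{k!}\,\zeta^k\,h^{(k)}(s)\,ds\ \in\ \C[[\lambda,\zeta]].
\]
The identity $\sum B_kt^k/k!=t/(e^t-1)$, applied to $t=\zeta\partial_\lambda$, gives
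\begin{equation}
\label{eq:diff}
c(\lambda+\zeta,\zeta)-c(\lambda,\zeta)=\sigma(\lambda,\zeta),\qquad c(0,\zeta)=0.
\end{equation}
The series $c$ diverges. Indeed, $\partial_\lambda c(0,\zeta)=\eta(\zeta)\sum B_kh_k\zeta^k$, where $h=\sum h_k\lambda^k$. We have $h_k\ge1$, because $h=\sum_j(e^\lambda-1)^j$ majorizes $\sum_j\lambda^j$. On the other hand, $|B_{2k}|\ge 2(2k)!/(2\pi)^{2k}$ for $k\ge1$.

\subsection{The group and its Lie algebra}
\label{ss:group}

Let $\LL$ stand for a free Lie algebra, and set
\[
\fh=\LL(x,a)\times\LL(y,b,p,w,u)\times\C z .
\]
Let $G=F_2\times F_5\times\Z$, with one generator $g_\xi$ for each of the eight generators $\xi$ of $\fh$. Its classifying space $K$ is a product of three wedges of circles, and has dimension $3$. Let $\xi^*$ be the basis of $H^1(K)$ dual to the $g_\xi$. Writing a connection as $\sum\xi^*\otimes\omega(\xi)$ identifies $\F(H^\bullet(K),\bb)$ with the scheme of Lie maps $\omega\colon\fh\to\bb$.

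In the degree completion $\widehat\fh$, define
\[
\gamma=\sum_{i,j}c_{ij}(-\ad p)^i(-\ad y)^j(w),\qquad u'=u-\gamma .
\]
Since $\gamma$ involves only $p$, $y$ and $w$, the substitution $u\mapsto u'$ is an automorphism of $\widehat\fh$. Hence, for finite-dimensional nilpotent $\fn$, we have a natural bijection $\kappa\colon\Hom(\fh,\fn)\to\Hom(G,\exp\fn)$, given by
\begin{equation}
\label{eq:kappa}
\kappa(\omega)(g_u)=\exp\omega(u'),\qquad \kappa(\omega)(g_\xi)=\exp\omega(\xi)\quad(\xi\ne u).
\end{equation}
By a {\em nilpotent module} we mean a finite-dimensional $\fh$-module that has a filtration with trivial quotients. Through $\kappa$, it is also a $G$-module.

\subsection{Two linear systems}
\label{ss:systems}

Consider the following system (E). It has $25$ equations, and $12$ unknowns $v$, $v_w$, $v_u$, $v_0,v_1,v_2$, $k_1,\dots,k_4$, $j_1,j_2$, which lie in an $\fh$-module.
\begin{align}
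&(p-x)v=(y-z)v=0, \tag{E1}\\
&\xi v_w=\xi v_u=0\quad(\xi=p,y,w,u), \tag{E2}\\
&wv=zv_w,\qquad uv=zv_u, \tag{E3}\\
&xv_0=(x-y)v_1=(x-y-z)v_2=0, \tag{E4}\\
&z(v_2-v_1)=ak_1, \tag{E5}\\
&z(v_2-v_1+v_0-v_w)=bk_2, \tag{E6}\\
&zv_u=ak_3+bk_4, \tag{E7}\\
&xj_1=aj_1=0,\qquad \xi j_2=0\quad(\xi=y,b,p,w,u). \tag{E8}
\end{align}
Its matrix has the form $M=\sum_\xi M_\xi\,\xi$, where the $M_\xi$ are integer matrices of size $25\times12$.

Each operator $\ell=\sum n_\xi\xi$ displayed in (E) involves only commuting generators. Put $\overline\ell=\prod g_\xi^{n_\xi}-1\in\Z G$. We obtain a system (E$'$) over $\Z G$ by three changes. Replace each $\ell$ by $\overline\ell$. In (E5) and (E6), replace $v_2$ by $(2-g_y)v_2$. Finally, take as the seventh equation
\begin{equation}
\label{eq:seven}
\overline z\,(v_u+\overline z\,v_2)=\overline a\,k_3+\overline b\,k_4 .
\end{equation}
The matrix $M'$ of (E$'$) has its entries in the augmentation ideal of $\Z G$.

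\begin{lemma}
\label{lem:systems}
For a nilpotent module $V$, the solution spaces of {\rm(E)} and {\rm(E$'$)} in $V$ are isomorphic, naturally in $V$.
\end{lemma}

\begin{proof}
We make two invertible substitutions. All series below act on $V$ as finite sums.

The element $\overline\ell$ acts as $\ell\,\eta(\ell)$, with $u$ read as $u'$. The operator $\eta(\ell)$ is invertible, and is the identity on $\ker\ell$. Multiply $v$ by $\eta(z)^{-1}$ and $v_2$ by $2-e^y$. Multiply $k_1,k_3$ by $\eta(z)^{-1}\eta(a)$, and $k_2,k_4$ by $\eta(z)^{-1}\eta(b)$. This carries the solutions of (E$'$) bijectively onto those of a system (E$''$), which is (E) with $u'$ in place of $u$, and with (E7) replaced by
\begin{equation}
\label{eq:seven2}
z\bigl(v_u+\sigma(y,z)v_2\bigr)=ak_3+bk_4 .
\end{equation}
For (E3), this uses $\eta(w)v_w=v_w$ and $\eta(u')v_u=v_u$, which follow from (E2).

Next, keep the other unknowns and put
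\[
\widetilde v_u=v_u+c(x,z)v_w,\qquad \widetilde k_3=k_3+c(y,z)k_1,\qquad \widetilde k_4=k_4-c(x,z)k_2 .
\]
We claim that this transforms (E$''$) into (E). Equations (E1) and (E4)--(E6) are common to both systems. The common kernel of $p,y,w,u'$ equals that of $p,y,w,u$, and it is stable under $x$ and $z$. This takes care of (E2) and (E8).

For (E3), let $\xi\in\LL(y,b,p,w,u)$ satisfy $\xi v\in\C[x,z]v_w$. Then $p$ and $y$ kill $\xi v$, by (E2). By (E1), we get $[\xi,p]v=x\,\xi v$ and $[\xi,y]v=z\,\xi v$. Starting from $wv=zv_w$, induction gives $\gamma v=z\,c(x,z)v_w$. So $u'v=zv_u$ is equivalent to $uv=z\widetilde v_u$.

Finally, apply $c(x,z)$ to (E6) and $c(y,z)$ to (E5), and subtract. The first operator commutes with $b$, and the second with $a$. By (E4) and \eqref{eq:diff}, the operator $c(x,z)$ kills $v_0$, while $c(x,z)-c(y,z)$ kills $v_1$ and sends $v_2$ to $\sigma(y,z)v_2$. We obtain
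\[
z\,\sigma(y,z)v_2-z\,c(x,z)v_w=b\,c(x,z)k_2-a\,c(y,z)k_1 .
\]
Given this identity, \eqref{eq:seven2} is equivalent to $z\widetilde v_u=a\widetilde k_3+b\widetilde k_4$.
\end{proof}

\subsection{The space and its model}
\label{ss:space}

Since $K$ is aspherical, the fourth homotopy group of $K\vee\bigvee_{12}S^4$ is a free $\Z G$-module of rank $12$. Let $X$ be obtained by attaching $25$ cells of dimension $5$ along the rows of $M'$. It retracts onto $K$. For a $G$-module $V$, the cellular coboundary from degree $3$ to degree $4$ is zero. Hence
\begin{equation}
\label{eq:topsol}
H^4(X,V)=\{\text{solutions of (E$'$) in }V\}.
\end{equation}

Let $I=I^4\oplus I^5=\C^{12}\oplus\C^{25}$, and let $\A=H^\bullet(K)\oplus I$, with $d=0$. Here $H^\bullet(K)$ is a subalgebra and $I$ is an ideal of square zero. The class $\xi^*$ acts by $M_\xi\colon I^4\to I^5$, and all products of degree greater than $5$ vanish. We have $\F(\A,\bb)=\Hom(\fh,\bb)$. If $V$ is an $\fh$-module with structure map $\omega$, then
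\begin{equation}
\label{eq:algsol}
H^4(\A\otimes V,d_\omega)=\{\text{solutions of (E) in }V\}.
\end{equation}

\begin{prop}
\label{prop:model}
There are adapted $\infty$-equivalences $\A\leftarrow\M\to\Omega(X)$ for which $\he$ is given by \eqref{eq:kappa}. In particular, $X$ is formal and $H^\bullet(X,\C)\cong\A$.
\end{prop}

\begin{proof}
Let $\cN$ be the direct limit of the Lie cochain algebras of the nilpotent quotients of $\fh$. It is the minimal model of $K$, being the tensor product of the minimal models of three wedges of circles \cite{S}. We have $\F(\cN,\fn)=\Hom(\fh,\fn)$. The standard quasi-isomorphism $\cN\to H^\bullet(K)$ induces the identity of this set.

By \S\ref{ss:formal}(b), some quasi-isomorphism $\cN\to\Omega(K)$ induces a natural bijection $\Hom(\fh,\fn)\to\Hom(G,\exp\fn)$. By Yoneda's lemma, this bijection differs from $\kappa$ by a continuous automorphism of $\widehat\fh$, that is, by an automorphism of $\cN$. So we may assume that it equals $\kappa$. The retraction gives a splitting $\Omega(X)=\Omega(K)\oplus I'$ of differential graded $\cN$-modules, with $H^\bullet(I')=H^\bullet(X,K)$.

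Let $Q$ be either of the $\cN$-modules $I$ and $I'$. Its cohomology vanishes below degree $4$. Start with $E_0=H^4(Q)$, placed in degree $4$, and a map $\cN\otimes E_0\to Q$ given by representing cocycles. Obtain $E_{k+1}$ from $E_k$ by adding generators of degree $4$ whose differentials represent a basis of the kernel of $H^5(\cN\otimes E_k)\to H^5(Q)$, and extend the map. For $E=\bigcup E_k$, we get a $4$-equivalence $\cN\otimes E\to Q$. The differential $E\to\cN^1\otimes E$ makes $E$ an $\fh$-module, which is the union of the nilpotent modules $E_k$.

Twist both sides by the flat connection of a nilpotent module $V$. Filtering $V$ shows that the map remains a $4$-equivalence. Thus, naturally in $V$,
\[
H^4(Q\otimes V)\cong H^4(\cN\otimes E\otimes V)=(E\otimes V)^{\fh}=\Hom_{\fh}(V^*,E).
\]
For $Q=I$, the left side is the solution space of (E). For $Q=I'$, it is the solution space of (E$'$), by \S\ref{ss:formal}(c), \eqref{eq:topsol}, and the vanishing of $H^4(K,V)$. Lemma \ref{lem:systems} says that these two functors are isomorphic. By Yoneda's lemma, applied to the submodules $E_k$, the two modules $E$ are isomorphic.

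We identify them, and extend the module maps multiplicatively to $\sCDGA$ maps
\[
\A\longleftarrow\cN\otimes\Sym(E)\longrightarrow\Omega(X).
\]
Both are $4$-equivalences, since $\Sym^{\ge2}(E)$ starts in degree $8$. The passage to full formality is standard (cf. \cite{Mac}). Both targets have $\dim H^5=25$ and $H^{\ge6}=0$. Adjoin closed generators of degree $5$ to make both maps bijective on $H^5$. Then adjoin, step by step, generators of degree $\ge5$ whose differentials represent bases of the cohomology in degrees $\ge6$. This leaves $H^{\le5}$ unchanged, and both maps extend. The union is the required algebra $\M$. It agrees with $\cN$ in degrees $\le3$, so it has the same flat connections.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We begin with the two existence theorems, and then return to the example.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:spaces}}
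\label{ss:pf1}

Let $(Y,Y')$ be $(\A,X)$ or $(X,X')$. Embed $\cH(Y,\BB)$ and $\cH(Y',\BB)$ in the same space $\K^n$, with coordinates $\bx$ and base points at $0$. Lift $\he$ to a formal self-map of $(\K^n,0)$. Its linear part is an isomorphism between the Zariski tangent spaces of the two schemes. By adding elements of the ideal of $\cH(Y,\BB)$ to its components, we can prescribe the linear part on a complement of the first tangent space. So we may take the lift to be a formal automorphism, still denoted $\he$.

Fix $m$ and a finite-dimensional subspace $\Lambda\subseteq\K[\BB]$. The $m\times m$ matrices with entries in $\Lambda$ that define homomorphisms $\BB\to\GL_m$ form a closed subscheme $\Sigma$ of an affine space, with coordinates $s$. Fix also $\alpha$, $\beta$, $i\le q$ and $r$, as in \eqref{eq:basic}. Let $\W(Y)$ be the inverse image of $\V^i_r(Y,\pi)$ under the morphism
\[
\cH(Y,\BB)\times\Sigma\longrightarrow\cH(Y,\GL_m),\qquad(\rho,\iota)\mapsto\iota_*\rho .
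\]
Its fibres over the $\K$-points of $\Sigma$ are basic loci. Choose finitely many polynomials $f_k(\bx,s)$ and $f'_l(\bx,s)$ that generate the ideals of $\W(Y)$ and $\W(Y')$. In the Noetherian ring $R=\K[[\bx]][s]$, consider the ideals
\[
J=\bigl(f_k(\bx,s)\bigr),\qquad J'=\bigl(f'_l(\he(\bx),s)\bigr),\qquad \m=(\bx).
\]

By Proposition \ref{prop:formal}, a homomorphism from $R/\m^N$ to a test algebra kills $J$ if and only if it kills $J'$. The algebra $R/\m^N$ is finitely generated over $\K$, so each of its ideals is an intersection of kernels of such homomorphisms. Hence $J+\m^N=J'+\m^N$ for all $N$. By Krull's intersection theorem, applied to $R/J$ and $R/J'$, there is $\phi\in1+\m$ with $\phi J'\subseteq J$ and $\phi J\subseteq J'$. That is, we have identities in $R$,
\begin{equation}
\label{eq:system}
\phi\,f'_l(\he,s)=\sum_k\phi_{lk}\,f_k(\bx,s),\qquad
\phi\,f_k(\bx,s)=\sum_l\phi'_{kl}\,f'_l(\he,s).
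\end{equation}
Compare the coefficients of the monomials in $s$. Then \eqref{eq:system} becomes a finite set of polynomial relations among $\bx$, the components of $\he$, and finitely many other elements of $\K[[\bx]]$.

For Theorem \ref{thm:main}\eqref{m2}, we add one more set of relations. Let $Z\subseteq\F(\A,\bb)$ be the closed subscheme on which the components of $\omega$, in a basis of $\A^1$, commute. On $Z$ we have $d\omega=0$, so $\omega$ has a class $[\omega]\in H^1(\A)\otimes\bb\cong\Hom(G,\bb)$. The components of an $A$-point of $Z$ centred at $0$ span an abelian subalgebra of $\bb\otimes\m_A$. By naturality and \S\ref{ss:formal}(b), $\he(\omega)=\exp\circ[\omega]$ at such a point. The right side is the restriction to $Z$ of an analytic map $\epsilon\colon\K^n\to\K^n$: extend $[\omega]$ linearly, and exponentiate its values on the generators of $G$. Therefore
\begin{equation}
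\label{eq:abelian}
\he-\epsilon=\sum_k z_k\,\psi_k,
\end{equation}
where the polynomials $z_k$ generate $I(Z)$ and $\psi_k\in\K[[\bx]]^n$.

Let $\Lambda$ run through an increasing sequence of subspaces exhausting $\K[\BB]$, and let $m,\alpha,\beta,i,r$ take all possible values. Only countably many series occur in the relations \eqref{eq:system} and \eqref{eq:abelian}. Proposition \ref{prop:smooth} replaces them by smooth germs that have the same Taylor series and satisfy the same relations. In particular, $\he$ is replaced by a germ of diffeomorphism $e$.

Specialize $s$ to any $\K$-point of $\Sigma$. The germ that replaces $\phi$ takes the value $1$ at $\bx=0$, so it is a unit of $\E$. Hence $e$ identifies the corresponding basic loci of $Y$ and $Y'$. All basic loci arise in this way, including the ambient schemes themselves. By Lemma \ref{lem:basic}, this proves Theorem \ref{thm:main}\eqref{m1} and Theorem \ref{thm:spaces}. Part \eqref{m2} follows from \eqref{eq:abelian}, since $\F(\A,\bb')\subseteq Z$ when $\bb'$ is abelian.

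A bounded set of representations is covered by finitely many schemes $\Sigma$. For these, and $i\le q_0$, the loci are empty for all but finitely many $r$. So only finitely many relations are needed. Artin's theorem \cite{Ar} gives a convergent solution that agrees with the formal one modulo $(\bx)^2$. The preceding paragraph applies to it, with convergent series in place of $\E$, and proves the last assertion of Theorem \ref{thm:main}. \hfill$\square$

\subsection{A linear family of flat connections}
\label{ss:family}

From now on $\K=\C$, the objects $X$ and $\A$ are those of \S\ref{ss:space}, and $\BB$ is as in Theorem \ref{thm:div}.

The group $\BB$ has a Levi subgroup $L$ with an epimorphism $L\to\GL_3$ whose differential has central kernel. For $\GL_N$, take $L=\GL_3\times\GL_1^{N-3}$. For a simple group of rank at least $3$, take the Levi subgroup of a subdiagram of type $A_2$. Some third simple root has Cartan integer $-1$ or $-2$ with one coroot of this subdiagram, and $0$ with the other. The corresponding weight is not in the root lattice of $A_2$, so the derived group of $L$ is $\SL_3$. Extend its standard representation to $L$ by a suitable nontrivial character of the connected centre.

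Choose a Lie algebra splitting $\gl_3\subseteq\fl$ of the epimorphism, such that the identity matrix is a generic element of the centre of $\fl$. Its centralizer in $\bb$ is then $\fl$.

We realize the standard representation $W$ of $\GL_3$ as the span of $1,S,T$ in $\C[S,T]$. Then $\Sym^dW$ is the space of polynomials of degree at most $d$. Affine vector fields are elements of $\gl_3$, and they act on $\Sym^dW$ as derivations. The identity matrix acts by $d$. For $(\lambda,\zeta,\nu,\mu)\in\C^4$, define a Lie map $\varpi(\lambda,\zeta,\nu,\mu)\colon\fh\to\gl_3\subseteq\bb$ by
\begin{align*}
x&\mapsto\zeta S\partial_S, & a&\mapsto\zeta(S-1)\partial_S, & y&\mapsto\zeta T\partial_T, & b&\mapsto\zeta(T-1)\partial_T,\\
p&\mapsto\lambda T\partial_T, & w&\mapsto\zeta\partial_T, & u&\mapsto\mu\partial_T, & z&\mapsto\nu\cdot\id .
\end{align*}
Thus $\varpi\colon\C^4\to\F(\A,\bb)$ is linear. Let $\varrho\colon\C^4\to\cH(G,\BB)$ be the holomorphic map given by $\varrho(g_\xi)=\exp\varpi(\xi)$ for all eight generators. Since $[\partial_T,T\partial_T]=\partial_T$, we have $\varpi(\gamma)=\zeta\,c(\lambda,\zeta)\,\partial_T$. By Proposition \ref{prop:model}, there is an equality of formal maps,
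\begin{equation}
\label{eq:shear}
\he\bigl(\varpi(\lambda,\zeta,\nu,\mu)\bigr)=\varrho\bigl(\lambda,\zeta,\nu,\mu-\zeta\,c(\lambda,\zeta)\bigr).
\end{equation}

\begin{lemma}
\label{lem:component}
Let $n\ge1$ and $d\ge2n$ be integers. Some resonance variety $\R^4_r(\A,\theta)$, attached to a rational representation of $\BB$, has an irreducible component $D_{n,d}$ that contains $\varpi(n,1,1/d,0)$ and on which $[\omega(u),\omega(y)]=0$.
\end{lemma}

\begin{proof}
Put $\omega_0=\varpi(n,1,1/d,0)$. Under $\omega_0$, the element $z$ acts on $\Sym^dW$ as the identity. The image of $a$ consists of the polynomials that vanish for $S=1$, and that of $b$ of the polynomials that vanish for $T=1$. The system (E) therefore has a solution in $\Sym^dW$ with
\begin{equation}
\label{eq:solution}
v=S^nT,\quad v_w=S^n,\quad v_0=1,\quad v_1=\sum_{i=0}^{n-1}(ST)^i,\quad v_2=Sv_1,
\end{equation}
and $v_u=k_3=k_4=j_1=j_2=0$. Indeed, $k_1$ exists because $v_2-v_1=(S-1)v_1$, and $k_2$ exists because $(S-1)v_1+1-S^n$ vanishes for $T=1$.

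Since $L$ is reductive, there is a representation of $\BB$ whose restriction to $L$ has $W\oplus\Sym^dW$ as a direct summand. Let $\theta$ be its differential, and let $r$ be the dimension of the solution space of (E) in this representation, at $\omega_0$. By \eqref{eq:algsol}, $\omega_0\in\R^4_r(\A,\theta)$. It suffices to prove that $[\omega(u),\omega(y)]=0$ for all $\omega\in\R^4_r(\A,\theta)$ close to $\omega_0$. Both conditions on $\omega$ are invariant under conjugation, so we may conjugate it by elements of $\BB$ close to $1$.

The conjugation map $\BB\times\fl\to\bb$ is a submersion at $(1,\omega_0(z))$. So we may assume that $\omega(z)\in\fl$. Then $\ad\omega(z)$ is still invertible on $\bb/\fl$. As $z$ is central in $\fh$, it follows that $\omega$ takes values in $\fl$.

The solution space of (E) now splits according to the summands of the representation of $L$. It splits further according to the three independent parts of the system: the one in $j_1$, the one in $j_2$, and the rest. The dimension of each piece is upper semicontinuous, and the total is at least $r$. Hence each piece has the same dimension as at $\omega_0$, and is close to the corresponding piece at $\omega_0$.

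On $W$, this says that the common kernel of $x,a$ is a plane close to $\langle1,T\rangle$, and that the common kernel of $y,b,p,w,u$ is a plane close to $\langle1,S\rangle$. After conjugating in $L$, we may assume that the kernels are exactly these planes. Each of the two free factors of $\fh$ preserves the kernel of the other. Therefore $x,a$ act as affine vector fields in $S$ alone, and $y,b,p,w,u$ as affine vector fields in $T$ alone. After small affine changes of $S$ and of $T$, the elements $x,a,y,b$ act as nonzero multiples of
\[
S\partial_S,\qquad(S-1)\partial_S,\qquad T\partial_T,\qquad(T-1)\partial_T .
\]
The element $z$ commutes with these, so it acts on $W$, and on $\Sym^dW$, as a nonzero scalar.

On $\Sym^dW$, the system (E) has a solution close to \eqref{eq:solution}. Restrict it to $S=1$. This restriction commutes with $y$, $b$ and $u$, and kills the image of $a$. By (E1), the polynomial $v|_{S=1}$ is an eigenvector of $T\partial_T$. It is close to $T$, so it is a nonzero multiple of $T$. By (E2), $v_u|_{S=1}$ is constant. By (E7) it vanishes at $T=1$, so it is zero. Now (E3) shows that the vector field $u$ kills $T$, and hence acts as zero on $W$. Thus $\omega(u)$ is central in $\fl$, and it commutes with $\omega(y)$.
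\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}
\label{ss:pf3}

The space $X$ is formal by Proposition \ref{prop:model}. Suppose that $e\colon\F(\A',\bb)_{(0)}\to\cH(G,\BB)_{(1)}$ is an isomorphism of reduced analytic germs that matches all the loci in degree $4$. Completions of reduced analytic germs are reduced. So
\[
\psi=e^{-1}\circ\he
\]
is an isomorphism from the reduced formal germ of $\F(\A,\bb)$ to that of $\F(\A',\bb)$. By Proposition \ref{prop:formal}, it maps the reduced formal germ of each $\R^4_r(\A,\theta)$ onto that of $\R^4_r(\A',\theta)$.

The weights define an action of $\C^\times$ on $\A'$ by $\sCDGA$ automorphisms. Hence the resonance varieties of $\A'$, and their irreducible components, are weighted cones with positive weights. Those of $\A$ are ordinary cones. The completion of a positively graded domain is a domain. So the components of the formal germ of a weighted cone are the formal germs of its components. It follows that $\psi$ maps the formal germ of each $D_{n,d}$ onto the formal germ of a weighted cone $D'_{n,d}$.

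Let $F$ be the polynomial function on $\F(\A,\bb)$ obtained by applying to $[\omega(u),\omega(y)]$ a linear form on $\bb$ that takes the value $1$ on $\partial_T$. Then $F\circ\varpi=\zeta\mu$, and $F$ vanishes on every $D_{n,d}$, by Lemma \ref{lem:component}. Expand
\[
F\circ\psi^{-1}=\sum_{k\ge0}F_k,
\]
where $F_k$ is a weighted homogeneous polynomial of weight $k$. The sum vanishes on the formal germ of $D'_{n,d}$, so each $F_k$ vanishes on $D'_{n,d}$. Consequently, $F_k\circ\psi$ vanishes on the formal germ of $D_{n,d}$, and in particular along the line through $\varpi(n,1,1/d,0)$.

The series $H_k=F_k\circ e^{-1}\circ\varrho$ in $(\lambda,\zeta,\nu,\mu)$ is convergent. By \eqref{eq:shear},
\begin{equation}
\label{eq:Hk}
F_k\circ\psi\circ\varpi=H_k\bigl(\lambda,\zeta,\nu,\mu-\zeta\,c(\lambda,\zeta)\bigr).
\end{equation}
So the formal series $H_k(\lambda,\zeta,\nu,-\zeta c)$ vanishes along all the lines through the points $(n,1,1/d)$, where $d\ge2n\ge2$. The same is true of each of its homogeneous parts. These lines are Zariski dense in $\C^3$, and therefore
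\[
H_k\bigl(\lambda,\zeta,\nu,-\zeta\,c(\lambda,\zeta)\bigr)=0 .
\]
A formal root of a nonzero convergent series in one unknown is convergent \cite[Corollary 2]{Pl2}. Since $\zeta c$ diverges, by \S\ref{ss:series}, we conclude that $H_k=0$ for all $k$. Summing \eqref{eq:Hk} over $k$ gives $F\circ\varpi=0$. This contradicts $F\circ\varpi=\zeta\mu$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:div}}
\label{ss:pfcor}

Part \eqref{c1}. Suppose that $\he$ converges for some choice of the equivalence. By Proposition \ref{prop:formal} and faithful flatness of completion, its sum is an analytic isomorphism that identifies the jump loci for all $\iota$. Theorem \ref{thm:div} excludes this.

Part \eqref{c2}. For $\iota\colon\GL_3\to\GL_n$, the jump loci of $\iota$ are the inverse images of those of the standard representation of $\GL_n$. In a compatible family, the isomorphism for $\GL_3$ would thus work for all $\iota$, against Theorem \ref{thm:div}.

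Part \eqref{c3}. Construct $X'$ in the same way as $X$, omitting the term $\overline z\,v_2$ from \eqref{eq:seven}. Lemma \ref{lem:systems} and Proposition \ref{prop:model} then hold with $\sigma=c=0$. So $X'$ is formal, with cohomology ring $\A$, and its formal isomorphism sends $\omega$ to the representation $g_\xi\mapsto\exp\omega(\xi)$. This converges. As in Part \eqref{c1}, it identifies all resonance loci of $\A$ with the characteristic loci of $X'$. An analytic map as in Theorem \ref{thm:spaces} would transfer this property to $X$, which is impossible. \hfill$\square$

\end{document}
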